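\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\MN}{\mathcal{MN}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\gC}{\mathfrak{C}}
\newcommand{\gKT}{\mathfrak{KT}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Novikov rank of knots and links]
{The Novikov rank and optimal group-theoretic bounds for Morse-Novikov numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

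Let $L\subset S^3$ be an oriented link, let $\pi L$ be its group, and let $\xi:\pi L\to\ZZ$ send every positive meridian to $1$. A Morse map $f:S^3\sm L\to S^1$ is {\it regular} if near $L$ it is the angular coordinate of the meridian discs. Write $m_i(f)$ for the number of its critical points of index $i$. The {\it Morse-Novikov number} $\MN(L)$ of \cite{prw} is the least total number of critical points of such a map. It vanishes exactly for fibred links.

Goda and Pajitnov \cite{gp} attached twisted Novikov numbers $\wh b_i,\wh q_i$ to every $d$-dimensional representation $\rho$ of $\pi L$ over $\ZZ$ or over a field. Their main theorem (\cite{gp}, Theorem 4.2 with Proposition 4.4) amounts to
\begin{equation}\label{f:gp}
m_i(f)\geq \nu(L,\rho):=\frac1d\big(\wh b_1(L,\rho)+\wh q_1(L,\rho)\big),\qquad i=1,2.
\end{equation}
For the connected sum $n\gC$ of $n$ Conway knots they obtained $2n/5\leq\MN(n\gC)\leq 2n$, and similarly for the Kinoshita-Terasaka knot $\gKT$. Friedl and Vidussi \cite{fv} later showed that every non-fibred knot has a representation with $\nu>0$. Baker \cite{baker} proved that $\MN$ is additive under connected sum, so that $\MN(n\gC)=2n$. His proof is geometric and uses the decomposing annuli. The bound \eqref{f:gp}, on the other hand, passes to every link whose group maps onto $\pi L$ compatibly with $\xi$.

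In this paper we find the best lower bound with this last property. It is given by an integer $r(G,\xi)$, which we call the {\it Novikov rank} (Section \ref{s:rank}). It is a quantitative form of the Bieri-Neumann-Strebel invariant \cite{bns}. It is also a close relative of the number of generators of the Novikov fundamental group of Barraud, Gadbled, Golovko and L\^e \cite{bggl}, who proved that their number is a lower bound for $m_1$. We prove three results about it.

First, the Novikov rank satisfies a Grushko theorem (Theorem \ref{t:grushko}). This gives the following form of \eqref{f:gp} (Theorem \ref{t:main}). Suppose that $\pi L$ maps, compatibly with $\xi$, onto a product of groups $G_1,\dots,G_k$ amalgamated along an element $\mu$ with $\xi(\mu)=1$. Then
$$
m_i(f)\geq r(\pi L,\xi)\geq\sum_{j=1}^k\big\lceil\nu(G_j,\rho_j)\big\rceil,\qquad i=1,2 .
$$
Each term is rounded up separately, and the $\rho_j$ are unrelated representations, of any dimensions and characteristics. In particular, for {\it every} knot $K$ whose group maps onto that of $n\gC$ or $n\gKT$ the bound $2n/5$ becomes
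$$\MN(K)\geq 2n .$$
The spun $2$-knots of $n\gC$ and $n\gKT$ have Morse-Novikov number $4n$.

Second, the bound is optimal (Theorem \ref{t:real}). Let $\bar r(L)$ be the larger of the two numbers $r(\pi L,\pm\xi)$. For every link $L$ we have
$$
2\bar r(L)=\min\{\MN(L')\mid \pi L'\text{ maps onto }\pi L\text{ compatibly with }\xi\},
$$
and the minimum is attained by a link $L'\subset S^3$ with as many components as $L$. So no lower bound that is inherited through epimorphisms can exceed $2\bar r$.

Third, the gain over \eqref{f:gp} is unbounded (Section \ref{s:compare}). For every $k$ there is a knot with $r=k$ and $\MN=2k$, although $\nu<2$ for all representations over fields and all integral representations with finite image. There is also a link with $r\geq 2k$ and $\nu\leq k+1$ for all representations without exception.

We do not decide whether $\MN(L)=2\bar r(L)$ for every link. This question is discussed in the last section.

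\section{The Novikov rank}\label{s:rank}

A {\it marked group} is a finitely generated group $G$ with an epimorphism $\xi:G\to\ZZ$. Homomorphisms of marked groups are required to commute with $\xi$. Choose $\mu\in G$ with $\xi(\mu)=1$, and put
$$N=\ker\xi,\qquad \theta(g)=\mu g\mu^{-1}.$$
A finite set $S\subset N$ is {\it admissible} if $G=\gen{S,\mu}$. Equivalently, the sets $\theta^jS$, $j\in\ZZ$, generate $N$.

\begin{defi}
A {\it lattice} is a subgroup of the form $H(S)=\gen{\theta^{-j}S\mid j\geq0}$ with $S$ admissible. The {\it Novikov rank} $r(G)=r(G,\xi)$ is the least cardinality of a set $X$ such that $\theta H=\gen{H,X}$ for some lattice $H$. We put $\bar r(G)=\max\big(r(G,\xi),r(G,-\xi)\big)$. For a link we write $r(L)$ and $\bar r(L)$.
\end{defi}

If $H$ is a lattice, the groups $\theta^kH$ form an increasing sequence of lattices with union $N$. So a given lattice contains all but finitely many of the generators $\theta^{-j}s$ of any other. This gives the following criterion.

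\begin{lemm}\label{l:lattice}
Let $H^0$ be a lattice, and let $H^0\subset H\subset N$ be a subgroup with $H\subset\theta H$. Then $H$ is a lattice if and only if it is generated by $H^0$ and a finite set. \qed
\end{lemm}

\begin{lemm}\label{l:finite}
We have $r(G)\leq m$ if and only if there are an admissible set $S$ and a set $X\subset N$ with $|X|\leq m$ such that
\begin{equation}\label{f:finite}
\theta S\subset\gen{S,X}.
\end{equation}
In this case $S$ can be chosen to contain any given finite set $E\subset N$.
\end{lemm}

\begin{proof}
If \eqref{f:finite} holds, then $H=H(S\cup\theta^{-1}X)$ satisfies $\theta H=\gen{H,X}$. Conversely, let $\theta H=\gen{H,X}$. After applying a power of $\theta$ we have $E\subset H$, so $H=H(S_0)$ with $E\subset S_0$. For large $k$ the set $S=\bigcup_{j=0}^k\theta^{-j}S_0$ satisfies $\theta S_0\subset\gen{S,X}$, and hence \eqref{f:finite}.
\end{proof}

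\begin{coro}\label{c:mono}
The number $r(G)$ does not depend on $\mu$. If $G\to G'$ is an epimorphism of marked groups, then $r(G)\geq r(G')$.
\end{coro}

\begin{proof}
If $g\in S$, admissibility and \eqref{f:finite} persist when $\mu$ is replaced by $g\mu$. Both conditions pass to quotients.
\end{proof}

\section{Novikov-type inequalities}

We show that $r$ lies between the number of critical points and the twisted Novikov numbers. The first statement is a variant of \cite{bggl}, Theorem 2.10.

\begin{prop}\label{p:morse}
Let $M$ be a compact connected manifold. Let $f:M\to S^1$ be a Morse map such that $f|\partial M$ is a submersion and $\xi=f_*:\pi_1M\to\ZZ$ is onto. Then $m_1(f)-m_0(f)\geq r(\pi_1M,\xi)$.
\end{prop}

\begin{proof}
Lift $f$ to a real function $\bar f$ on the infinite cyclic covering $\bar M$. Let $T$ be the deck transformation with $\bar f\circ T=\bar f+1$. We may assume that $0$ is a regular value.

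Choose a compact connected set which meets its $T$-translate and whose translates cover $\bar M$. Its sufficiently low translates form a connected subset of $\{\bar f\leq0\}$ with relatively compact complement. Hence $\{\bar f\leq 0\}$ has exactly one non-compact component $Z$. The sets $T^jZ$ increase, cover $\bar M$, and have empty intersection. So the compact manifold $W={\rm cl}(TZ\sm Z)$ contains exactly one lift of each critical point, and $TZ$ is obtained from $Z$ by attaching $m_i(f)$ handles of each index $i$. Both $Z$ and $TZ$ are connected. Therefore $\pi_1(TZ)$ is generated by the image of $\pi_1Z$ and $m_1(f)-m_0(f)$ further elements.

Choose points $p=p_1,\dots,p_s$, one in each component of the frontier of $Z$. Choose paths $\delta_a$ from $p$ to $p_a$ and $\gamma$ from $T^{-1}p$ to $p$, all in $Z$. Let $\mu$ be the projection of $\gamma$, and let $H$ be the image of $\pi_1(Z,p)$ in $N$. Then $\theta^kH$ is the image of $\pi_1(T^kZ,p)$ for $k\geq0$. It remains to check that $H$ is a lattice.

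Take a compact connected submanifold $C\subset Z$ containing $T^{-1}W$, $\gamma$, and all $\delta_a$ and $T^{-1}\delta_a$. Let $S$ be a finite set of generators for the image of $\pi_1(C,p)$. A loop in $Z$ is homotopic to a product of paths, each lying in some $T^{-j}W$ with $j\geq1$ and having its ends at translates of the points $p_a$. Close these paths up along the translates of $\gamma$ and $\delta_a$. A path in $T^{-j}W$ then gives an element of $\theta^{1-j}\gen S$. Thus $H=H(S)$. The set $S$ is admissible since $\bigcup_k\theta^kH=N$.
\end{proof}

We recall the construction of \cite{gp}. Let $R$ be $\ZZ$ or a field, so that $\wh Q=R((t))$ is a principal ideal domain. A right representation $\rho:G\to GL(d,R)$ makes $\wh V=\wh Q^d$ a right $G$-module, with $g$ acting by $\rho(g)t^{-\xi(g)}$. This action extends to the Novikov ring $\wh\Lambda_\xi$, the completion of $\ZZ G$ in the direction $\xi\to-\infty$. Put $\wh H_1(G,\rho)=H_1(G;\wh V)$. The sum $\wh b_1+\wh q_1$ is the minimal number of generators of this $\wh Q$-module, and we put $\nu(G,\rho)=(\wh b_1+\wh q_1)/d$.

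Let $I_G$ be the augmentation ideal. For $c\in G$ consider the left module
$$\mathcal A(G,c)=I_G/\ZZ G(c-1)=\ker\big(\ZZ[G/\gen c]\to\ZZ\big).$$
The map $\partial g=g-1$ into $\mathcal A(G,c)$ is the universal crossed homomorphism vanishing at $c$. If $\xi(c)\neq0$, then $c-1$ is invertible in $\wh\Lambda_\xi$, so $H_*(\gen c;V)=0$ for every right $\wh\Lambda_\xi$-module $V$. The exact sequence of Tor gives
\begin{equation}\label{f:alex}
H_1(G;V)\approx V\otimes_{\ZZ G}\mathcal A(G,c).
\end{equation}

\begin{prop}\label{p:homology}
The $\wh\Lambda_\xi$-module $H_1(G;\wh\Lambda_\xi)$ is generated by $r(G)$ elements. For every $\rho$ we have $r(G)\geq\nu(G,\rho)$.
\end{prop}

\begin{proof}
Take $S$ and $X$ as in \eqref{f:finite} with $|X|=r(G)$. The module $\mathcal A(G,\mu)$ is generated by the entries of the column $\partial S$, and $\partial(\theta s)=\mu\,\partial s$. Hence \eqref{f:finite} gives
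$$(\mu-P)\,\partial S=P'\,\partial X$$
with matrices $P,P'$ over $\ZZ N$. The matrix $\mu-P=\mu(1-\mu^{-1}P)$ is invertible over $\wh\Lambda_\xi$. So $\partial X$ generates $\wh\Lambda_\xi\otimes\mathcal A(G,\mu)$. Tensoring with $\wh V$ shows that $\wh H_1(G,\rho)$ is a quotient of $\wh Q^{\,d\,r(G)}$.
\end{proof}

\section{A Grushko theorem and the main inequality}

Let $G_1,G_2$ be marked groups with chosen elements $\mu_i\in\xi_i^{-1}(1)$. Let $G_1*_\mu G_2$ be the amalgamated product in which $\mu_1=\mu_2=\mu$. The group of a connected sum of links has this form, with $\mu$ a meridian.

\begin{theo}\label{t:grushko}
$r(G_1*_\mu G_2)=r(G_1)+r(G_2)$.
\end{theo}

We need a relative form of the classical Grushko theorem. The proof is Stallings' argument with binding ties \cite{st1}.

\begin{lemm}\label{l:rel}
Let $\Gamma=\Gamma_1*\dots*\Gamma_u$ be generated by $m$ elements together with finitely many subgroups $P_a$, where $P_a$ is conjugate into $\Gamma_{\sigma(a)}$. Then there are conjugates $P'_a\subset\Gamma_{\sigma(a)}$ of the $P_a$, and integers $m_b$ with $\sum m_b\leq m$, such that each $\Gamma_b$ is generated by $m_b$ elements and the groups $P'_a$ with $\sigma(a)=b$.
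\end{lemm}

\begin{proof}
For a finite set $V$ regard $V\times\Gamma\times V$ as a groupoid, with $(v,g,w)(w,h,w')=(v,gh,w')$. A {\it system} on $V$ consists of $m_b$ arrows with labels in $\Gamma_b$ for each $b$, and of a vertex $v_a$ and a conjugate $P_a'\subset\Gamma_{\sigma(a)}$ of $P_a$ for each $a$. Let $\GG_b$ be the subgroupoid generated by the $m_b$ arrows and by the groups $\{v_a\}\times P'_a\times\{v_a\}$ with $\sigma(a)=b$. We require that the $\GG_b$ generate $V\times\Gamma\times V$, and that $\sum m_b\leq m+|V|-1$.

Systems exist: take a wedge of $m$ subdivided circles spelling the given elements, and of subdivided segments spelling elements $g_a$ with $P_a=g_aP'_ag_a^{-1}$. If $|V|=1$, the retractions $\Gamma\to\Gamma_b$ show that $\GG_b=\Gamma_b$, and we are done.

Suppose $|V|>1$. Write an arrow with label $1$ and distinct ends as a shortest possible product of arrows from the $\GG_b$. Consecutive factors come from different $\GG_b$. By the normal form theorem one of the factors has label $1$, and by minimality it is not an identity. So some $\GG_b$ contains an arrow $(v,1,w)$ with $v\neq w$.

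Let the component of $\GG_b$ containing $v$ have $k$ vertices and $e$ of the chosen arrows. Its vertex group at $v$ is generated by $e-k+1$ elements and by $\Gamma_b$-conjugates of those $P'_a$ which belong to this component. The component is generated by this vertex group and by arbitrary arrows of $\GG_b$ from $v$ to the other $k-1$ vertices. So we may assume, without changing $m_b$, that $(v,1,w)$ is a chosen arrow. Identify $v$ with $w$ and discard this arrow. We obtain a system on a smaller set, and conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:grushko}]
Put $G=G_1*_\mu G_2$. Then $N=N_1*N_2$, and $\theta$ preserves both factors. We may assume that both are non-trivial. Lattices of $G_1$ and $G_2$ together generate a lattice of $G$, so $r(G)\leq r(G_1)+r(G_2)$. For the converse, let $H$ be a lattice with $\theta H=\gen{H,X}$ and $|X|=r(G)$.

{\bf 1.} {\it The Kurosh decomposition.} By the Kurosh subgroup theorem,
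$$H=F*\big(\mathop{*}_{a\in I}P_a\big),\qquad P_a=H\cap g_aN_{i(a)}g_a^{-1}\neq1 .$$
Here $F$ is free, and every non-trivial group $H\cap gN_ig^{-1}$ is conjugate in $H$ to exactly one $P_a$. We may assume that $1,2\in I$ and that $P_i=H\cap N_i$ for $i=1,2$.

The group $P_i$ contains a lattice $H_i^0$ of $G_i$. By Lemma \ref{l:lattice}, $H$ is generated by $H_1^0$, $H_2^0$ and a finite set. Apply the retractions of $H$ onto its free factors. We find that $I$ is finite, that $F$ and the $P_a$ with $a\neq1,2$ are finitely generated, and that $P_i$ is generated by $H_i^0$ and a finite set.

{\bf 2.} {\it Two rooted trees.} Applying $\theta$ gives a Kurosh decomposition of $\theta H$. Since $H\subset\theta H$, each $P_a$ is conjugate in $\theta H$ into a unique factor $\theta P_{\sigma(a)}$. We have $i(\sigma(a))=i(a)$, $\sigma(1)=1$ and $\sigma(2)=2$.

By induction, $P_a$ is conjugate in $\theta^kH$ into $\theta^kP_{\sigma^k(a)}$. For large $k$ we have $g_a\in\theta^kH$, and then $g_a^{-1}P_ag_a\subset\theta^kH\cap N_{i(a)}=\theta^kP_{i(a)}$. Hence $\sigma^k(a)=i(a)$. Thus $\sigma$ makes $I$ a union of two trees with roots $1$ and $2$.

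{\bf 3.} {\it Distributing the generators.} The group $\theta H=\theta F*(*_b\,\theta P_b)$ is generated by the $P_a$ and by ${\rm rk}\,F+r(G)$ elements. Apply Lemma \ref{l:rel}. No $P_a$ is assigned to the factor $\theta F$, so this factor uses at least ${\rm rk}\,F$ elements. Therefore
$$\theta P_b=\gen{X_b,\ P'_a\ (\sigma(a)=b)},\qquad\sum_{b\in I}|X_b|\leq r(G),$$
where $P'_a$ is conjugate to $P_a$ in $\theta H$.

For a root $i$, both $P_i$ and $P'_i$ are non-trivial subgroups of the free factor $\theta P_i$. So an element conjugating one to the other lies in $\theta P_i$. Conjugating the whole generating family of $\theta P_i$ by it, we arrange that $P_i'=P_i$.

{\bf 4.} {\it Lattices in the factors.} We define conjugates $Q_a\subset N_{i(a)}$ of the $P_a$ by induction on the distance to the root. For a root put $Q_i=P_i$ and $h_i=1$. If $Q_b=h_bP_bh_b^{-1}$ is defined, and $\sigma(a)=b\neq a$, put
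$$Q_a=\theta(h_b)P'_a\theta(h_b)^{-1}\subset\theta Q_b .$$
Then every $\theta Q_b$ is generated by $|X_b|$ elements and the $Q_a$ with $\sigma(a)=b$.

Let $H_i=\gen{Q_a\mid i(a)=i}\subset N_i$. It follows that $\theta H_i$ is generated by $H_i$ and $\sum_{i(b)=i}|X_b|$ further elements. By Step 1 and Lemma \ref{l:lattice}, $H_i$ is a lattice of $G_i$. Hence $r(G_1)+r(G_2)\leq\sum_b|X_b|\leq r(G)$.
\end{proof}

\begin{theo}\label{t:main}
Let $f$ be a regular Morse map for a link $L$. Let $\pi L\to G_1*_\mu\dots*_\mu G_k$ be an epimorphism of marked groups. For each $j$ let $\rho_j$ be any representation of $G_j$ over $\ZZ$ or over a field. Then
$$
m_1(f)-m_0(f)=m_2(f)-m_3(f)\geq\bar r(L)
$$
and
$$
\bar r(L)\geq r(L)\geq\sum_{j=1}^kr(G_j)\geq\sum_{j=1}^k\big\lceil\nu(G_j,\rho_j)\big\rceil .
$$
In particular $\MN(L)\geq2\bar r(L)$.
\end{theo}

\begin{proof}
The equality holds because the link exterior has Euler characteristic $0$. Apply Proposition \ref{p:morse} to $f$ and $-f$. Then apply Corollary \ref{c:mono}, Theorem \ref{t:grushko} and Proposition \ref{p:homology}, noting that each $r(G_j)$ is an integer.
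\end{proof}

The case $k=1$, $G_1=\pi L$ contains \eqref{f:gp}.

\section{The Kinoshita-Terasaka and Conway knots: lower bounds}

A knot is fibred if and only if $H_1(\pi K;\wh\Lambda_\xi)=0$ (\cite{bns}, \cite{sik}; see also \cite{cep}). By Proposition \ref{p:homology}, a non-fibred knot therefore has $r\geq1$, for either orientation. For $\gC$ and $\gKT$ this also follows from \cite{gp}, Section 5. Thus $r$ is additive and detects fibred knots; Baker asks for such invariants in \cite{baker}, Question 3.

\begin{coro}\label{c:knots}
Let $K_1,\dots,K_n$ be non-fibred knots, for instance copies of $\gC$ or $\gKT$.
\begin{enumerate}
\item If the group of a knot $K\subset S^3$ maps onto $\pi(K_1\sharp\dots\sharp K_n)$, then $\MN(K)\geq2n$.
\item If the group of a $2$-knot $K\subset S^4$ maps onto $\pi(K_1\sharp\dots\sharp K_n)$, then $\MN(K)\geq4n$.
\end{enumerate}
Equality holds in {\rm(1)} for $n\gC$ and $n\gKT$, and in {\rm(2)} for their spun knots.
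\end{coro}

\begin{proof}
Such an epimorphism preserves $\xi$ up to sign, so $r(\pi K,\pm\xi)\geq n$. This gives (1). In case (2), Proposition \ref{p:morse} gives $m_1-m_0\geq n$ and $m_3-m_4\geq n$. The Euler characteristic is $0$, so $m_2\geq2n$.

For the equalities, $\MN(n\gC)$ and $\MN(n\gKT)$ are at most $2n$ by \cite{gp}, Section 6. Spinning turns each critical point into a critical circle, which can be perturbed to two critical points (cf.\ \cite{ep}).
\end{proof}

For the connected sums themselves, (1) is a consequence of Baker's theorem. It also applies to hyperbolic knots, since every knot group is a quotient of the group of a hyperbolic knot \cite{sw}.

\section{Upper bounds: optimality of the inequality}

Gonz\'alez-Acu\~na \cite{ga} proved that a finitely generated group which is normally generated by one element is a quotient of a knot group. For marked groups we show that the knot can be chosen with the least number of critical points that Theorem \ref{t:main} permits.

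\begin{theo}\label{t:real}
Let $G$ be a marked group, normally generated by $\mu_1,\dots,\mu_\ell\in\xi^{-1}(1)$. Then there are an $\ell$-component link $L'\subset S^3$ and an epimorphism $\pi L'\to G$, taking the meridians to conjugates of the $\mu_j$, such that
$$\MN(L')=2\bar r(G).$$
\end{theo}

\begin{coro}\label{c:opt}
For every link $L$, the minimum of $\MN(L')$ over all epimorphisms of marked groups $\pi L'\to\pi L$ equals $2\bar r(L)$. Suppose that a link invariant $\beta$ satisfies $\beta\leq\MN$, and $\beta(L')\geq\beta(L)$ for all such epimorphisms. Then $\beta\leq2\bar r$. The same statements hold within the class of knots. \qed
\end{coro}

Put $\mu=\mu_1$, $n_j=\mu_j\mu^{-1}$ and $r=\bar r(G)$. The first lemma treats $\xi$ and $-\xi$ simultaneously.

\begin{lemm}\label{l:two}
There are finitely generated groups $B\subset A\subset N$ and $r$-tuples $x,y$ such that
\begin{enumerate}
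\item $G=\gen{B,\mu}$, and all $n_j$ lie in $B$;
\item $A=\gen{B,x}=\gen{\theta B,y}$;
\item $A$ is normally generated by the $n_j$ and the elements $g^{-1}\theta(g)$, $g\in B$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $N'$ be the normal closure in $N$ of the $n_j$ and of all $g^{-1}\theta(g)$, $g\in N$. It is $\theta$-invariant, and $G/N'=(N/N')\times\gen\mu$. The projection to $N/N'$ kills all $\mu_j$, so $N'=N$.

Fix an admissible set $S_0$. By the above there is a finite set $S\subset N$, containing $S_0$ and the $n_j$, with the following property. Each element of $S_0$ is a product of conjugates, by elements of $S$, of the $n_j^{\pm1}$ and the $(g^{-1}\theta(g))^{\pm1}$ with $g\in S$.

Lemma \ref{l:finite}, applied to $\xi$ and $-\xi$, gives finite sets $S_\pm\supset S$ and $X_\pm$ with
$$\theta^{\pm1}S_\pm\subset\gen{S_\pm,X_\pm},\qquad|X_\pm|\leq r.$$
Put $C_\pm=S_\pm\cup X_\pm$. Choose $k\geq1$ such that $C_\pm\subset\gen{\theta^jS_0\mid |j|<k}$, and define
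\begin{align*}
A&=\gen{\theta^jC_+\ (0\leq j\leq k),\ \ \theta^{-j}C_-\ (0\leq j\leq k)},\\
B&=\gen{\theta^jC_+\ (0\leq j<k),\ \ \theta^{-j}C_-\ (0\leq j\leq k)}.
\end{align*}
Then (1) holds, and $A=\gen{B,\theta^kX_+}$. The group $A$ contains $\theta^jS_0$ for $|j|\leq k$. So it contains $\theta C_-$, and hence $\theta B$. The group $\theta B$ contains $\theta^jS_0$ for $|j|<k$, and hence $C_+$. It follows that $A=\gen{\theta B,\theta^{-k}C_-}=\gen{\theta B,\theta^{-k}X_-}$. Completing the tuples by trivial elements, we get (2).

In the quotient of $A$ by the elements listed in (3), the set $S_0$ dies by the choice of $S$. So do all $\theta^jS_0$ with $|j|\leq k$, then the sets $C_\pm$, and then all the generators of $A$.
\end{proof}

The second lemma places a surgery link on a level surface. It uses Lyon's model \cite{lyon} of the fibre of a torus link, much as in \cite{ao}. Regular Morse maps for links in other $3$-manifolds are defined as in $S^3$.

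\begin{lemm}\label{l:level}
Let $L_0$ be a link in a closed oriented $3$-manifold $Y$. Let $f_0$ be a regular Morse map for $L_0$ having a connected Seifert surface $\Sigma$ as a regular level. Let $\LL$ be a framed link in a product neighbourhood of ${\rm int}\,\Sigma$. Then there are a fibred knot $J\subset S^3$ and a regular Morse map $f_1$ for $L_1=L_0\sharp J$ such that
\begin{enumerate}
\item $f_1$ has as many critical points as $f_0$;
\item $\LL$ is isotopic in $Y$, as a framed link, to a link $\LL_1$ lying on a regular level of $f_1$ and framed by that level;
\item the natural epimorphism $\pi_1(Y\sm L_1)\to\pi_1(Y\sm L_0)$ takes the conjugacy classes of the components of $\LL_1$ to those of $\LL$.
\end{enumerate}
\end{lemm}

\begin{proof}
Draw $\LL$ as a diagram on $\Sigma$. Take a tree joining a point of $\partial\Sigma$ to all crossings and to all components. Its neighbourhood is a disc $D$, cut off from $\Sigma$ by an arc $\alpha$. After an isotopy of the diagram we may assume that $D$ is small. Choose a small ball $\mathcal B$ meeting $L_0$ in a trivial arc, with $\mathcal B\cap\Sigma=D$ and $\partial\mathcal B\cap\Sigma=\alpha$. Outside $\mathcal B$ the link $\LL$ lies on $\Sigma$. Inside $\mathcal B$ it is a tangle with ends on $\alpha$.

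In Lyon's model one takes $p$ rows parallel to the first axis at height $0$, and $q$ columns parallel to the second axis at height $1$. These are joined by $pq$ vertical edges. Rows and columns are thickened to vertical strips, and the edges to bands with quarter twists of the same sign. The resulting surface $F$ is the fibre surface of a torus link.

Put the tangle in rectangular position. This means that $\alpha$ is the first row, the ends of the tangle leave it along columns, each other row and each column carries one segment of the diagram, and columns pass over rows. The tangle then lies on $F$, and a collar of $\alpha$ in $D$ becomes the strip of the first row, with $\alpha$ as its free side. So we can place $F$ in $\mathcal B$, containing the tangle, with $F\cap\partial\mathcal B=\alpha\subset\partial F$.

Each component of $\LL$ runs through a band which carries no other strand. Form a boundary connected sum with a Hopf band at the side of this band, and let the strand run once around the Hopf band. This preserves the isotopy class of $\LL$ and changes the surface framing of the component by $\pm1$. In this way we obtain the prescribed framings. Then plumb further Hopf bands, away from $\alpha$, until $\partial F$ is connected. These operations preserve fibre surfaces \cite{st2}. Put $J=\partial F$.

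Glue $f_0$ to the fibration of $J$ along $\partial\mathcal B$. This gives $f_1$, with no new critical points and with $(\Sigma\sm D)\cup F$ as a regular level. So (1) and (2) hold.

The epimorphism in (3) abelianizes $\pi_1(\mathcal B\sm L_1)$. A strand of the tangle, closed up along $\alpha$ if it is an arc, is a loop on the Seifert surface. It is therefore null-homologous in $\mathcal B\sm L_1$. The original strand, closed up in the same way, is null-homotopic in $\mathcal B\sm L_0$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:real}]
{\bf 1.} {\it A closed manifold.} Take $A,B,x,y$ from Lemma \ref{l:two}, and a tuple $b$ generating $B$. Two generating $u$-tuples of a group become Nielsen equivalent when $u$ trivial entries are added to each. So, after adding trivial entries to $b$, the generating tuples $(b,x)$ and $(\theta b,y)$ of $A$ are Nielsen equivalent. Let $s$ be the length of $b$.

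Let $U$ be a handlebody of genus $s$. Let $U'=U\cup W$, where $W$ consists of a collar of $\partial U$ and $r$ handles of index $1$. We base the fundamental groups along a vertical arc of this collar. Let $\psi:\pi_1U'\to A$ send the standard basis to $(b,x)$. Every Nielsen transformation is induced by an orientation preserving diffeomorphism of $U'$ fixing a boundary disc around the base point. Hence there is such a diffeomorphism $\Phi$ for which $\psi\Phi_*$ sends the standard basis to $(\theta b,y)$.

Glue an upside-down copy of $W$ on top of $W$ by $\Phi|\partial U'$. Then identify the two copies of $\partial U$ by the identity. We obtain a closed oriented manifold $Z$. It has a circle-valued Morse map with $r$ critical points of index $1$, $r$ of index $2$, and no others. The base arcs form a closed curve $\gamma_1$.

Use $\psi$ on the lower copy of $W$ and $\psi\Phi_*$ on the upper copy, and send $\gamma_1$ to $\mu$. The restrictions to the two copies of $\partial U$ differ by $\theta$. So these data define a homomorphism $\pi_1Z\to G$, which is onto by Lemma \ref{l:two}(1).

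{\bf 2.} {\it A link in some $3$-manifold.} Since $n_j\in B$, the element $\mu_j=n_j\mu$ is the image of a curve $\gamma_j$ which meets each level once and transversally. Indeed, let a parallel copy of $\gamma_1$ run around a loop representing $n_j$ while it rises through the collar of $\partial U$. Make the $\gamma_j$ disjoint and perform an integral surgery on each. Let $Y$ be the resulting manifold and $L_0\subset Y$ the link of cores.

We obtain a regular Morse map $f_0$ for $L_0$ with $2r$ critical points. We also obtain an epimorphism $\varphi_0:\pi_1(Y\sm L_0)\to G$ taking the meridians to conjugates of the $\mu_j$. Let $\Sigma_-$ and $\Sigma$ be the connected Seifert surfaces coming from $\partial U$ and $\partial U'$.

Let $M$ be the exterior of $L_0$ cut along $\Sigma_-$, and let $i_0,i_1:\pi_1\Sigma_-\to\pi_1M$ be induced by the two inclusions. Then $\varphi_0(\pi_1M)=A$, the image of $\varphi_0i_0$ is $B$, and $\varphi_0i_1=\theta\varphi_0i_0$. The first meridian $m$ conjugates $i_0$ to $i_1$. The $j$-th meridian has the form $w_jm$ with $w_j\in\pi_1M$ and $\varphi_0(w_j)=n_j$. So the kernel of $\pi_1M\to\pi_1Y$ contains all $w_j$ and all $i_0(g)^{-1}i_1(g)$. By Lemma \ref{l:two}(3) this kernel maps onto $A$. Since $\pi_1\Sigma\to\pi_1M$ is onto, we conclude that
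\begin{equation}\label{f:kernel}
\varphi_0\big(\ker(\pi_1\Sigma\to\pi_1Y)\big)=A=\varphi_0(\pi_1\Sigma).
\end{equation}

{\bf 3.} {\it A surgery link in the kernel.} By the Lickorish-Wallace theorem \cite{lick}, integral surgery on some link $\LL\subset Y$ gives $S^3$. The complement of $\Sigma\times[-1,1]$ in $Y$ is a handlebody: it is $\Sigma_-\times[-1,1]$ with $2r$ handles of index $1$. So $\LL$ can be isotoped into ${\rm int}\,\Sigma\times[-1,1]$.

The kernel in \eqref{f:kernel} is normally generated by the boundaries of meridian discs of this handlebody. Sliding a component of $\LL$ over such a disc is an isotopy in $Y$. It multiplies the class of the component in $\pi_1\Sigma$ by an arbitrary conjugate of the boundary of the disc, or of its inverse. By \eqref{f:kernel} we can therefore arrange that $\varphi_0$ kills every component of $\LL$.

{\bf 4.} {\it Passing to the sphere.} Apply Lemma \ref{l:level} to $\LL$, with the surgery framing increased by $1$. The surgery then amounts to cutting along a regular level of $f_1$ and regluing by Dehn twists along $\LL_1$ (see \cite{lick}). So $L_1$ becomes a link $L'\subset S^3$ which has a regular Morse map with $2r$ critical points.

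The epimorphism
$$\pi_1\big(Y\sm(L_1\cup\LL_1)\big)\to\pi_1(Y\sm L_1)\to\pi_1(Y\sm L_0)\to G$$
kills the meridians and the longitudes of $\LL_1$. Hence it factors through $\pi L'$, and it has the required values on the meridians of $L'$. Thus $\MN(L')\leq2r$. The opposite inequality follows from Theorem \ref{t:main} and Corollary \ref{c:mono}.
\end{proof}

\section{Relation with the twisted Novikov numbers}\label{s:compare}

We use two general facts. First, for any representation $\rho$ of $G=G_1*_\mu\dots*_\mu G_k$, formula \eqref{f:alex} with $c=\mu$ gives
$$\wh H_1(G,\rho)\approx\bigoplus_j\wh H_1(G_j,\rho|G_j)$$
(cf.\ \cite{gp}, Theorem 4.5). Second, the number of generators of a finitely generated module over a principal ideal domain is its maximal dimension over a residue field. So for some residue field $\Bbbk$ of $\wh Q$ we have
\begin{equation}\label{f:sum}
d\cdot\nu(G,\rho)=\sum_j\dim_\Bbbk\big(\Bbbk\otimes\wh H_1(G_j,\rho|G_j)\big).
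\end{equation}

\begin{theo}\label{t:ratio}
For every $k$ there is a knot $K$ with $r(K)=k$ and $\MN(K)=2k$, such that $\nu(K,\rho)<2$ for every representation $\rho$ over a field and every representation over $\ZZ$ with finite image.
\end{theo}

\begin{proof}
{\bf 1.} {\it The knots.} The two-bridge link with Schubert symbol $(12,5)$ has the group $\gen{a,b\mid aw=wa}$, where $a,b$ are meridians and
$$w=bab^{-1}a^{-1}baba^{-1}b^{-1}ab$$
(see \cite{bz}). The element $u=wa^{-1}$ is a preferred longitude of the unknotted component with meridian $a$. For $n\geq1$, the Dehn filling which imposes $a=u^n$ turns the other component into a knot $K_n\subset S^3$ with
$$\pi K_n=\gen{a,b\mid a=u^n},\qquad\xi(b)=1,\quad\xi(u)=2,\quad\xi(a)=2n.$$
The Fox derivative $D=\partial w/\partial b$ is a signed sum of six group elements. Their images in the free abelian group on $a,b$, with signs, are
$$1,\quad -a,\quad 1,\quad ab,\quad -b,\quad ab .$$

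Apply \eqref{f:alex} with $c=a$. The module $\mathcal A(\pi K_n,a)$ has one generator $\partial b$ and one relation $(1+u+\dots+u^{n-1})D\,\partial b=0$. The first factor is invertible in the Novikov ring. Hence $\wh H_1(K_n,\rho)$ is the cokernel of $E(t,t^{2n})$, where
$$E(x,y)=E_0-E_1x-E_2y+E_3xy .$$
Here $E_1,E_2$ belong to the image of $\rho$, and each of $E_0,E_3$ is a sum of two matrices from this image.

For the trivial representation $E_0=2$, so the cokernel is non-zero and $r(K_n)\geq1$. The exterior of $K_n$ is a Dehn filling of a two-bridge link exterior, so $K_n$ has tunnel number one. Since $\MN$ is at most twice the tunnel number \cite{paj}, we have $\MN(K_n)\leq2$. Put
$$K=K_{n_1}\sharp\dots\sharp K_{n_k},\qquad n_j=100^j.$$
Theorem \ref{t:main} and the subadditivity of $\MN$ give $r(K)=k$ and $\MN(K)=2k$.

Fix $\rho$, and take $\Bbbk$ as in \eqref{f:sum}. Let $\tau\in\Bbbk$ be the image of $t$. For a summand $K_n$ we estimate the corank $e$ of $E(\tau,\tau^{2n})$. The polynomial $P(x,y)=\det E(x,y)$ has degree at most $d$ in each variable. Its coefficient of $y^d$ is $\det(E_3x-E_2)$, whose constant term is a unit. In particular $P\neq0$ in every characteristic.

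{\bf 2.} {\it Transcendental $\tau$.} Let $\FF$ be $R$ if $R$ is a field, and the prime field of $\Bbbk$ otherwise. Let $e_0$ be the corank of $E(x,x^{2n})$ over $\FF(x)$. Then $(y-x^{2n})^{e_0}$ divides $P$ in $\FF[x,y]$. Comparing degrees in $x$ gives
$$e_0\leq d/2n .$$
If $\tau$ is transcendental over $\FF$, then $e=e_0$ and $\nu(K,\rho)\leq\sum_j1/2n_j<1$. This covers the case when $R$ is a field. It also covers $R=\ZZ$ with ${\rm char}\,\Bbbk=p>0$, since then $\Bbbk=\FF_p((t))$.

{\bf 3.} {\it Algebraic $\tau$.} Now let $R=\ZZ$, and let $\tau$ be an algebraic number of degree $\delta$. Let $g(x)=g_0\prod_{i=1}^\delta(x-\tau_i)\in\ZZ[x]$ be its primitive minimal polynomial. Since $\tau\neq0$ and $g(t)$ is not invertible in $\ZZ((t))$, we have $|g(0)|\geq2$.

A non-zero minor of $E(x,x^{2n})$ of size $d-e_0$ has degree at most $(2n+1)d$ and is divisible by $g^{e-e_0}$. Hence
\begin{equation}\label{f:deg}
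\frac ed\leq\frac1{2n}+\frac{3n}\delta .
\end{equation}

For a second estimate we use the Mahler measure $\mathsf M$. It is multiplicative, is at least $1$ on non-zero integer polynomials, and is at most the maximum modulus on the unit circle. We have
$$\mathsf M(g)=|g_0|\prod_i\max(1,|\tau_i|)\geq|g(0)|\geq2 .$$
The resultant $\mathcal R(y)=g_0^d\prod_iP(\tau_i,y)$ lies in $\ZZ[y]$. It is non-zero, because $g$ cannot divide $\det(E_3x-E_2)$, whose constant term is $\pm1$. A representation with finite image preserves a Hermitian norm. So $|P(\tau_i,y)|\leq(6\max(1,|\tau_i|))^d$ for $|y|=1$, and
$$\mathsf M(\mathcal R)\leq6^{d\delta}\,\mathsf M(g)^d .$$

The polynomial $\tilde g(y)=g_0^{2n}\prod_i(y-\tau_i^{2n})$ satisfies $\tilde g(x^{2n})=\pm\prod_{\zeta^{2n}=1}g(\zeta x)$. By Gauss' lemma it is a primitive integer polynomial. Each $P(\tau_i,y)$ vanishes to order at least $e$ at $y=\tau_i^{2n}$, so $\tilde g^{\,e}$ divides $\mathcal R$ in $\ZZ[y]$. Thus $\mathsf M(g)^{2ne}\leq\mathsf M(\mathcal R)$. This gives $2ne-d\leq d\delta\log_26$, and therefore
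\begin{equation}\label{f:height}
\frac ed\leq\frac1{2n}+\frac{3\delta}n .
\end{equation}

{\bf 4.} {\it Summation.} The degree $\delta$ is the same for all summands. Use \eqref{f:deg} when $n_j\leq\delta/10$, and \eqref{f:height} when $n_j>10\delta$. At most one index remains, and for it we use $e\leq d$. By \eqref{f:sum},
$$\nu(K,\rho)\leq1+\frac1{198}+2\cdot3\cdot\frac{10}{99}<2 .\qedhere$$
\end{proof}

The proof of \eqref{f:height} does not apply to arbitrary integral representations with infinite image. The next example has a smaller gap but covers all representations. It plays different characteristics against each other, an idea familiar from generation gaps of free products \cite{gl}.

\begin{prop}\label{p:all}
For every $k$ there is a link $L$ with $r(L)\geq2k$ such that $\nu(L,\rho)\leq k+1$ for every representation $\rho$ over $\ZZ$ or over a field.
\end{prop}

\begin{proof}
Let $q$ be an odd prime, and let $\Gamma=\gen{a,b\mid a^2=b^q}$ be the group of the $(2,q)$ torus knot. Put $c=b^{(1-q)/2}$. Then $ac$ is a meridian, and $s=(ac)^2a^{-2}=aca^{-1}c$ is a longitude for a suitable framing. Let $L_q$ be the oriented boundary of an annulus with this core and this framing. Then
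$$\pi L_q=\gen{\Gamma,\mu\mid\mu s=s\mu},\qquad\xi(\Gamma)=0,$$
where $\mu$ is a meridian of $L_q$.

For a left $\Bbbk\Gamma$-module $W$, let $Z(W)$ be the space of crossed homomorphisms $z:\Gamma\to W$ with $z(s)=0$. Since $\mu-1$ is invertible in the Novikov ring, \eqref{f:alex} shows that $\Bbbk\otimes\wh H_1(L_q,\rho)$ is dual to $Z(W)$, where $W$ is the dual of $\Bbbk\otimes\wh V$. Clearly $\dim Z(W)\leq2\dim W$.

Consider the sign representation $a\mapsto-1$, $b\mapsto1$, $\mu\mapsto1$. In characteristic $q$ the values $z(a),z(b)$ of a crossed homomorphism are arbitrary, and $z(s)=-z(c)+z(c)=0$. So $\nu=2$ for this representation, and $r(L_q)\geq2$.

We claim that $\dim Z(W)\leq\dim W$ if ${\rm char}\,\Bbbk\neq q$. The functor $Z$ is left exact, so we may assume that $W$ is simple. There is nothing to prove if $z\mapsto z(b)$ is injective. Otherwise take $z\neq0$ with $z(b)=0$. It vanishes on $b$, on $aca^{-1}$ and on $ab^qa^{-1}=b^q$. Hence it vanishes on the subgroup $\Gamma'=\gen{b,aba^{-1}}$ of index two. Then $z(a)\neq0$ is $\Gamma'$-invariant, and $(1+a)z(a)=z(a^2)=0$. So $W$ is the sign module. For this module every crossed homomorphism satisfies $qz(b)=z(a^2)=0$, and therefore $\dim Z(W)\leq1$. This proves the claim.

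Let $L=L_{q_1}\sharp\dots\sharp L_{q_k}$ for distinct odd primes $q_j$, summed along the components with meridian $\mu$. Theorem \ref{t:grushko} gives $r(L)\geq2k$. At most one $q_j$ equals ${\rm char}\,\Bbbk$, so \eqref{f:sum} gives $\nu(L,\rho)\leq2+(k-1)$.
\end{proof}

\section{A problem}

The equality $\MN=2\bar r$ holds for the links produced by Theorem \ref{t:real}. It also holds for every connected sum of knots with $\MN\leq2$, and so for all sums of tunnel number one knots and copies of $\gC$ and $\gKT$. We have neither proved nor disproved it in general.

\begin{prob}
Is $\MN(L)=2\bar r(L)$ for every link $L$?
\end{prob}

This is a circle-valued analogue of the comparison between Heegaard genus and the rank of the fundamental group. By Corollary \ref{c:opt}, the answer is positive if and only if $\MN(L')\geq\MN(L)$ for every epimorphism of marked groups $\pi L'\to\pi L$. Thus any lower bound that improves on $2\bar r$ must use information which is not inherited through epimorphisms of link groups.

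\end{document}
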